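\documentclass[12pt]{article}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Sampling List Packings with Linearly Many Colors:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Camrud, Davies, Karduna and Lee gave an FPRAS for the number of list packings
of a graph of maximum degree $\Delta$ when the lists have size
$q\ge C\Delta^2$. We give a short, self-contained proof of their theorem which
needs only $q>10\Delta$.

The main step shows that deleting an edge from a dense bipartite graph changes
the average of a Lipschitz function over its perfect matchings by $O(1/q)$. It
is proved by swapping two vertices and applying induction on the size of the
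graph.
\end{abstract}

\section{Introduction}

In list coloring~\cite{Viz76,ERT80}, each vertex $u$ of a graph $G$ comes with
a list $L(u)$ of $q$ colors, and the task is to color $G$ properly from the
lists. List packing, introduced by Cambie, Cames van Batenburg, Davies and
Kang~\cite{CCDK24}, asks for $q$ such colorings at once, no two of which agree
at any vertex. In a graph of maximum degree $\Delta$ a list packing exists
whenever $q\ge2\Delta$~\cite{CCDK24}. Extremal questions about the number of
packings are studied by Kaul and Mudrock~\cite{KM25}.

Proper colorings can be counted approximately with linearly many colors:
Jerrum~\cite{Jer95} did this for $q>2\Delta$ and Vigoda~\cite{Vig99} for
$q>11\Delta/6$. Packings are harder to handle because a vertex uses its entire
list. Its spin is a permutation, and one cannot change a single entry of a
permutation on its own. Camrud, Davies, Karduna and Lee~\cite{CDKL25} showed
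that the Glauber dynamics on these permutations nevertheless mixes rapidly when
$q\ge C\Delta^2$, and deduced an approximate counting algorithm. We know of no
other proof of their theorem. In particular, the general sampler of He, Qiu and
Sun~\cite{HQS24} for constrained permutations assumes local lemma conditions
that list packing does not satisfy in general.

We analyze the Markov chain of~\cite{CDKL25} by a shorter argument, which also
brings the required list size down from quadratic to linear in $\Delta$. The
proof uses no outside result beyond Chebyshev's inequality.

\section{Results}

A \emph{$q$-list assignment} $L$ of $G$ gives each vertex $u$ a set $L(u)$ of
$q$ colors. An \emph{$L$-packing} is a sequence of $q$ proper colorings of $G$
that together use every color of $L(u)$ exactly once at $u$, for every vertex
$u$. (To count unordered packings, divide by $q!$.) An \emph{FPRAS} for a
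quantity $Z$ is a randomized algorithm that runs in time polynomial in the
input size and $1/\ep$ and, with probability at least $3/4$, outputs a number
between $e^{-\ep}Z$ and $e^{\ep}Z$. As in~\cite{CDKL25}, the integers $\Delta$
and $q$ are fixed.

\begin{thm}\label{t:main}
Let $\Delta\ge1$ and $q>10\Delta$. There is an FPRAS for the number of
$L$-packings of $G$, where $G$ is any graph of maximum degree at most $\Delta$
and $L$ is any $q$-list assignment of $G$.
\end{thm}

Since $11\Delta^2>10\Delta$, this contains the main theorem of~\cite{CDKL25},
with $C=11$.

The theorem rests on one lemma about perfect matchings. We identify a bipartite
graph on two copies of $[m]$ with its edge set $H\subseteq[m]^2$ and call $m$
its \emph{order}. We call $H$ \emph{dense} if every vertex has at most $\Delta$
non-neighbors on the opposite side. A perfect matching of $H$ is a permutation
$\rho\in S_m$ with $(i,\rho(i))\in H$ for all $i$, and $\E_Hf$ denotes the
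average of a function $f\colon S_m\to\mathbb R$ over the perfect matchings of
$H$. We use the Hamming distance
\[
 d(\rho,\rho')=|\{i:\rho(i)\ne\rho'(i)\}|.
\]
A real function $f$ on a metric space is \emph{$\lambda$-Lipschitz} if
$|f(x)-f(y)|\le\lambda\,d(x,y)$ for all $x,y$.

\begin{lem}\label{l:compare}
Let $q\ge10\Delta$. Every dense graph of order $q$ has a perfect matching. If
$H$ and $H'$ are dense graphs of order $q$ and $f\colon S_q\to\mathbb R$ is
$1$-Lipschitz, then
\[
 |\E_Hf-\E_{H'}f|\le\frac5q\,|H\sd H'|.
\]
\end{lem}

The corresponding estimate in~\cite[Lemma~2.2]{CDKL25} is $O(\Delta/q)$ for one
edge. Its authors point out that removing the factor $\Delta$ would give a
linear bound on $q$. The rate $1/q$ is best possible: let $H$ be complete, let
$H'=H-e$, and let $f$ indicate that a matching contains $e$.

\section{Technical overview}

From~\cite{CDKL25} we take the Markov chain, the description of its updates by
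perfect matchings, and the plan of changing a bipartite graph one edge at a
time. The passage from sampling to counting is the usual
one~\cite{JVV86,Jer95}.

To prove rapid mixing we run the chain on all assignments of permutations to
vertices, proper or not, as is often done for colorings (see~\cite{BD97}). We
then check that one step shrinks the Lipschitz constant of every function. This
is Dobrushin's contraction argument~\cite{Dob70}, in the form found for example
in~\cite{Oll09}. It compares two arbitrary states directly. We therefore do not
need the connectivity and diameter bounds for the space of packings, the path
coupling theorem, or the induction on Cayley distance that are used
in~\cite{CDKL25}.

\subsection{Comparing perfect matchings}

In~\cite{CDKL25}, the matchings that contain an edge are coupled with those
that avoid it by counting $3$-cycles from both sides and applying the max-flow
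min-cut theorem. With probability $O(\Delta/q)$ that coupling fails, and it is
then charged the diameter of $S_q$. This is where the factor $\Delta$ arises.

We replace that construction by the following observation. Suppose that a
vertex is matched to $a$, or alternatively to $b$. After exchanging the names
of $a$ and $b$, the two graphs that remain to be matched have order $q-1$ and
differ in at most $2\Delta$ edges. Comparing them is a smaller instance of
Lemma~\ref{l:compare}, so we can use induction.

Recursions of this general kind are well established for spin systems. They go
back at least to Goldberg, Martin and Paterson~\cite{GMP05}, and have been used
for $b$-matchings~\cite{CG24} and for edge colorings~\cite{CWZZ25}. Our only
other ingredient is a standard switching count; see~\cite{CP17,GJ23} for
switchings on random perfect matchings.

\subsection{Organization}

Section~\ref{s:dynamics} deduces Theorem~\ref{t:main} from
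Lemma~\ref{l:compare}, and Section~\ref{s:matchings} proves the lemma.
Section~\ref{s:remarks} contains two remarks.

\section{Glauber dynamics for list packing}\label{s:dynamics}

Let $q>10\Delta$, let $G=(V,E)$ have $n\ge1$ vertices and maximum degree at
most $\Delta$, and write $L(u)=\{c_{u,1},\dots,c_{u,q}\}$. A \emph{state} is any
$\omega\in S_q^V$. It encodes $q$ colorings, the $i$th of which gives $u$ the
color $c_{u,\omega_u(i)}$. The $L$-packings are the states whose colorings are
all proper, and we denote the set of them by $\Omega$. The distance between
states is $d(\omega,\omega')=\sum_u d(\omega_u,\omega'_u)\le qn$. We write
$\omega^{u,\rho}$ for $\omega$ with $\omega_u$ replaced by $\rho$.

Say that a neighbor $v$ of $u$ \emph{blocks} the pair $(i,a)$ if
$c_{v,\omega_v(i)}=c_{u,a}$. The \emph{availability graph}
$H_u(\omega)\subseteq[q]^2$ consists of the pairs that no neighbor of $u$
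blocks. It does not depend on $\omega_u$. Its perfect matchings are exactly the
$\rho$ for which all colorings in $\omega^{u,\rho}$ are proper on the edges at
$u$.

The pairs blocked by one neighbor form a matching, so $H_u(\omega)$ is dense
for every state $\omega$. Moreover, changing one entry $\omega_v(i)$ removes at
most one pair from the set blocked by $v$ and adds at most one. Hence
\begin{equation}\label{e:local}
 \sum_{u\in V}|H_u(\omega)\sd H_u(\omega')|
 \le\sum_{u\in V}\sum_{v\in N(u)}2\,d(\omega_v,\omega'_v)
 \le2\Delta\,d(\omega,\omega').
\end{equation}

\begin{lem}\label{l:ratio}
Let $\Omega^-\supseteq\Omega$ be the set of $L$-packings of a graph obtained
from $G$ by deleting one edge. Then $|\Omega|\ge|\Omega^-|/q!$. Consequently
$\Omega\ne\emptyset$, by induction on $|E|$.
\end{lem}

\begin{proof}
Let $u$ be an end of the deleted edge. For $\omega\in\Omega^-$, choose a
perfect matching $\rho$ of the graph $H_u(\omega)$ defined in $G$; one exists
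by Lemma~\ref{l:compare}. Then $\omega^{u,\rho}\in\Omega$, and the map
$\omega\mapsto\omega^{u,\rho}$ is at most $q!$-to-one.
\end{proof}

The \emph{Glauber dynamics} moves from $\omega$ to $\omega^{u,\rho}$, where $u$
is a uniform vertex and $\rho$ is a uniform perfect matching of $H_u(\omega)$.
The chain never leaves $\Omega$. Its transition probabilities on $\Omega$ are
symmetric, because states that differ only at $u$ have the same availability
graph at $u$. Thus the uniform distribution $\pi$ on $\Omega$ is stationary.

\begin{thm}\label{t:mix}
Let $0<\delta<1$. From any initial state, the Glauber dynamics is within total
variation distance $\delta$ of $\pi$ after $t$ steps whenever
\[
 t\ge\frac{qn}{q-10\Delta}\,\log\frac{qn}{\delta}.
\]
\end{thm}

\begin{proof}
For a function $F$ on states, let $PF(\omega)$ be the expected value of $F$
after one step from $\omega$. Suppose that $F$ is $1$-Lipschitz, and fix states
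$\omega,\omega'$. For each vertex $u$, the functions
$f_u(\rho)=F(\omega^{u,\rho})$ and $f'_u(\rho)=F((\omega')^{u,\rho})$ are
$1$-Lipschitz on $S_q$, and they differ pointwise by at most
$d(\omega,\omega')-d(\omega_u,\omega'_u)$. By Lemma~\ref{l:compare},
\[
 \bigl|\E_{H_u(\omega)}f_u-\E_{H_u(\omega')}f'_u\bigr|
 \le d(\omega,\omega')-d(\omega_u,\omega'_u)
   +\frac5q\,|H_u(\omega)\sd H_u(\omega')|.
\]
Averaging over $u$ and using~\eqref{e:local} gives
\[
 |PF(\omega)-PF(\omega')|\le\beta\,d(\omega,\omega'),
 \qquad\text{where }\beta=1-\frac1n+\frac{10\Delta}{qn}.
\]
Iterating, $P^tF$ is $\beta^t$-Lipschitz. Now let $F$ be the indicator of any
set $A$ of states, which is $1$-Lipschitz. The mean of $P^tF$ under $\pi$ is
$\pi(A)$ by stationarity, so for every state $\omega$,
\[
 |P^tF(\omega)-\pi(A)|\le\beta^tqn\le e^{-(1-\beta)t}qn\le\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
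We may assume that $\ep\le1$ and $M=|E|\ge1$. Add the edges of $G$ one at a
time, and let $\Omega_k$ be the set of $L$-packings of the graph formed by the
first $k$ edges. Then $|\Omega|=(q!)^n\prod_{k=1}^Mr_k$, where
$r_k=|\Omega_k|/|\Omega_{k-1}|$ is at least $1/q!$ by Lemma~\ref{l:ratio}.

Put $\eta=\ep/(2Mq!)$. Use Theorem~\ref{t:mix} to draw $\lceil4M/\eta^2\rceil$
independent states, each within total variation distance $\eta/2$ of the
uniform distribution on $\Omega_{k-1}$. Let $\hat r_k$ be the fraction of them
that lie in $\Omega_k$. The mean of $\hat r_k$ is within $\eta/2$ of $r_k$ and
its variance is at most $\eta^2/(16M)$, so Chebyshev's inequality gives
$\Pr(|\hat r_k-r_k|>\eta)\le1/(4M)$.

With probability at least $3/4$, we therefore have
$|\hat r_k/r_k-1|\le\ep/(2M)\le1/2$, and hence
$|\log(\hat r_k/r_k)|\le\ep/M$, for every $k$. In that event
$(q!)^n\prod_k\hat r_k$ is within a factor $e^\ep$ of $|\Omega|$. A step of the
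chain can be carried out by listing the $q!$ permutations, so the running time
is polynomial in the input size and $1/\ep$.
\end{proof}

\section{Comparing matchings}\label{s:matchings}

We first show that no edge lies in too many perfect matchings.

\begin{lem}\label{l:switch}
Let $H$ be a dense graph of order $m\ge2\Delta+2$. Then $H$ has a perfect
matching, and each edge lies in at most a fraction $1/(m-2\Delta)$ of the
perfect matchings.
\end{lem}

\begin{proof}
Fix an edge $(i,a)$. Given a perfect matching $\rho$ with $\rho(i)=a$ and any
$j\in[m]$, exchange the values of $\rho$ at $i$ and $j$ (doing nothing if
$j=i$). The result is a perfect matching unless $(i,\rho(j))\notin H$ or
$(j,a)\notin H$, which excludes at most $2\Delta$ values of $j$. The result
also determines $j$, as the preimage of $a$, and hence determines $\rho$. So
there are at least $m-2\Delta$ times as many perfect matchings as there are
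perfect matchings containing $(i,a)$.

To see that one exists, obtain $H$ from the complete bipartite graph by
deleting edges one at a time. Every graph on the way is dense, so each deletion
destroys at most half of the perfect matchings.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:compare}]
Existence is part of Lemma~\ref{l:switch}. Define $K_{8\Delta}=8\Delta$ and
$K_m=2+K_{m-1}/3$ for $m>8\Delta$. We prove by induction on $m\ge8\Delta$ that
\begin{equation}\label{e:ind}
 |\E_Hf-\E_{H'}f|\le\frac{K_m}{m-2\Delta}\,|H\sd H'|
\end{equation}
for all dense $H,H'$ of order $m$ and all $1$-Lipschitz $f$ on $S_m$. This is
enough. Indeed $K_m-3=(K_{m-1}-3)/3$, so for $q\ge10\Delta$ we have
$K_q\le3+8\Delta/9^{\Delta}<4$, while $q-2\Delta\ge4q/5$.

We can pass from $H$ up to $H\cup H'$ and down to $H'$ through dense graphs,
changing one edge at a time, in $|H\sd H'|$ steps. It therefore suffices to
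prove~\eqref{e:ind} when $H'=H-e$ for an edge $e$ of $H$. Relabeling either
side preserves Hamming distance, so we may take $e=(m,m)$.

Let $\rho$ be a uniform perfect matching of $H$, and let $p=\Pr(\rho(m)=m)$. If
$p=0$, then $H$ and $H'$ have the same perfect matchings and we are done, so
assume $p>0$. For each possible value $b$ of $\rho(m)$, set
$h(b)=\E[f(\rho)\mid\rho(m)=b]$. Then $\E_{H'}f$ is a weighted average of the
numbers $h(b)$ with $b\ne m$, and
\[
 \E_Hf-\E_{H'}f=p\,\bigl(h(m)-\E_{H'}f\bigr).
\]
Since $p\le1/(m-2\Delta)$ by Lemma~\ref{l:switch}, it remains to show that
$|h(m)-h(b)|\le K_m$ for each such $b$. For $m=8\Delta$ this holds because
$S_m$ has diameter $m$.

Let $m>8\Delta$. Regard $S_{m-1}$ as the set of permutations in $S_m$ that fix
$m$, so that $f$ restricts to a $1$-Lipschitz function on $S_{m-1}$. Let $\tau$
be the transposition $(b\ m)$, and define
\[
 H_1=\{(i,a)\in[m-1]^2:(i,a)\in H\},\qquad
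 H_2=\{(i,a)\in[m-1]^2:(i,\tau(a))\in H\}.
\]
Given $\rho(m)=m$, the permutation $\rho$ is a uniform perfect matching of
$H_1$. Given $\rho(m)=b$, the permutation $\tau\circ\rho$ is a uniform perfect
matching of $H_2$, and it is at distance $2$ from $\rho$. Thus
\[
 h(m)=\E_{H_1}f\qquad\text{and}\qquad|h(b)-\E_{H_2}f|\le2.
\]
The graphs $H_1$ and $H_2$ are dense of order $m-1$, since deleting vertices
creates no new non-neighbors. They differ only in pairs of the form $(i,b)$,
and each of them omits at most $\Delta$ such pairs, so
$|H_1\sd H_2|\le2\Delta$. By induction,
\[
 |h(m)-h(b)|\le2+\frac{2\Delta\,K_{m-1}}{m-1-2\Delta}
 \le2+\frac{K_{m-1}}3=K_m.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{s:remarks}

We used the lists only through the fact that conflicts across an edge $uv$ form
a matching between $L(u)$ and $L(v)$. Theorems~\ref{t:main} and~\ref{t:mix}
therefore hold, with the same proofs, for correspondence
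packings~\cite{CCDK24}, in which these matchings are arbitrary.

It is conjectured in~\cite{CDKL25} that an FPRAS exists for all $q\ge2\Delta$.
Theorem~\ref{t:main} comes within a constant factor of that range. We chose the
constant $10$ for ease of calculation, but the argument as it stands cannot
reach $2$, because Lemma~\ref{l:switch} gives nothing useful when the order is
close to $2\Delta$.

\begin{thebibliography}{CWZZ25}

\bibitem[BD97]{BD97}
R.~Bubley and M.~Dyer.
Path coupling: a technique for proving rapid mixing in Markov chains.
In \emph{FOCS 1997}, 223--231.

\bibitem[CCDK24]{CCDK24}
S.~Cambie, W.~Cames van Batenburg, E.~Davies and R.~J. Kang.
Packing list-colorings.
\emph{Random Structures \& Algorithms} 64 (2024), 62--93.

\bibitem[CDKL25]{CDKL25}
E.~Camrud, E.~Davies, A.~Karduna and H.~Lee.
Sampling list packings.
In \emph{ITCS 2025}, article 24. Statement numbers refer to arXiv:2402.03520.

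\bibitem[CG24]{CG24}
Z.~Chen and Y.~Gu.
Fast sampling of $b$-matchings and $b$-edge covers.
In \emph{SODA 2024}. arXiv:2304.14289.

\bibitem[CP17]{CP17}
M.~Coulson and G.~Perarnau.
Rainbow matchings in Dirac bipartite graphs.
arXiv:1711.02916, 2017.

\bibitem[CWZZ25]{CWZZ25}
Z.~Chen, Y.~Wang, C.~Zhang and Z.~Zhang.
Decay of correlation for edge colorings when $q>3\Delta$.
arXiv:2502.06586, 2025.

\bibitem[Dob70]{Dob70}
R.~L. Dobrushin.
Prescribing a system of random variables by conditional distributions.
\emph{Theory of Probability and its Applications} 15 (1970), 458--486.

\bibitem[ERT80]{ERT80}
P.~Erd\H{o}s, A.~L. Rubin and H.~Taylor.
Choosability in graphs.
\emph{Congressus Numerantium} 26 (1980), 125--157.

\bibitem[GJ23]{GJ23}
B.~Granet and F.~Joos.
Random perfect matchings in regular graphs.
arXiv:2301.10131, 2023.

\bibitem[GMP05]{GMP05}
L.~A. Goldberg, R.~Martin and M.~Paterson.
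Strong spatial mixing with fewer colors for lattice graphs.
\emph{SIAM Journal on Computing} 35 (2005), 486--517.

\bibitem[HQS24]{HQS24}
K.~He, G.~Qiu and X.~Sun.
Sampling permutations satisfying constraints within the lopsided local lemma
regime.
arXiv:2411.02750, 2024.

\bibitem[Jer95]{Jer95}
M.~Jerrum.
A very simple algorithm for estimating the number of $k$-colorings of a
low-degree graph.
\emph{Random Structures \& Algorithms} 7 (1995), 157--165.

\bibitem[JVV86]{JVV86}
M.~Jerrum, L.~Valiant and V.~Vazirani.
Random generation of combinatorial structures from a uniform distribution.
\emph{Theoretical Computer Science} 43 (1986), 169--188.

\bibitem[KM25]{KM25}
H.~Kaul and J.~A. Mudrock.
Counting packings of list-colorings of graphs.
\emph{Enumerative Combinatorics and Applications} 5:3 (2025), article S2R20.

\bibitem[Oll09]{Oll09}
Y.~Ollivier.
Ricci curvature of Markov chains on metric spaces.
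\emph{Journal of Functional Analysis} 256 (2009), 810--864.

\bibitem[Vig99]{Vig99}
E.~Vigoda.
Improved bounds for sampling colorings.
In \emph{FOCS 1999}, 51--59.

\bibitem[Viz76]{Viz76}
V.~G. Vizing.
Coloring the vertices of a graph in prescribed colors (in Russian).
\emph{Diskret. Analiz} 29 (1976), 3--10.

\end{thebibliography}

\end{document}
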